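\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Products of normal, beta and gamma random variables:\\ Stein operators and densities from one moment formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Gaunt's Meijer $G$-function formula for the density of a product $W$ of independent beta, gamma and centred normal random variables, and of his Stein operators for such products. Both come from one formula for the complex moments of $W^2$. Fourier inversion of this formula is the integral that defines the $G$-function, and shifting its argument by one gives the Stein operator. All parameter values and all test functions in the original statements are covered.
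\end{abstract}

\section{Introduction}

Stein's method \cite{stein} begins with an operator $\A$ such that $\E[\A f(W)]=0$ for a large class of functions $f$ when $W$ has the target distribution. For $N(0,\sigma^2)$ one can take $\A f(x)=\sigma^2f'(x)-xf(x)$. Gaunt \cite{gaunt} found such operators for products of independent beta, gamma and centred normal random variables, and used them to discover the density of the product. These are the main results of that paper (Proposition 2.5 and Theorem 3.1 there), and our purpose is to prove them more simply.

\subsection{Products of independent normal, beta and gamma random variables}

Let $X_1,\ldots,X_m$, $Y_1,\ldots,Y_n$, $Z_1,\ldots,Z_N$ be independent, where $X_i\sim\mathrm{Beta}(a_i,b_i)$, $Y_j$ is gamma with shape $r_j$ and rate $\lambda$, and $Z_k\sim N(0,\sigma_k^2)$. All parameters are positive. Put
\[
X=\prod_{i=1}^mX_i,\qquad Y=\prod_{j=1}^nY_j,\qquad Z=\prod_{k=1}^NZ_k,\qquad W=XYZ,\qquad \sigma=\prod_{k=1}^N\sigma_k .
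\]
We allow $m=0$ and $n=0$, empty products being $1$. In statements about $W$ we take $N\geq1$, as is implicit in \cite{gaunt}, where the density is an even function.

The use of Mellin transforms to study products goes back to Epstein \cite{epstein}. Springer and Thompson \cite{springer} used them to write the densities of $XY$ and of $Z$ as Meijer $G$-functions. Dufresne \cite{dufresne} and Janson \cite{janson} study general laws whose moments are ratios of gamma functions.

For $W$, Gaunt \cite{gaunt} obtains a candidate density from the adjoint of the Stein operator. He then computes its Mellin transform from a tabulated integral, compares the result with that of $W$ by the duplication formula, and appeals to uniqueness of Mellin transforms. Direct inversion is described there as requiring involved calculations. We show that it requires almost none, provided that the duplication formula is applied first, to the moments of $W^2$.

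\subsection{Product distribution Stein operators}

Let $Tf(x)=xf'(x)$ and $A_Nf(x)=x^{-1}T^Nf(x)$. For a list $u=(u_1,\ldots,u_k)$, let $B_u=(T+u_1)\cdots(T+u_k)$. Sums such as $a+b$ and $a+b-1$ are taken entrywise. The operators of \cite{gaunt} are
\begin{align}
\A_Wf&=\sigma^2B_aB_rA_NB_rB_af-\lambda^{2n}xB_{a+b}B_{a+b-1}f,\label{AW}\\
\A_{XY}f&=B_aB_rf-\lambda^nxB_{a+b}f.\label{AXY}
\end{align}
Taking $m=0$ or $n=0$ gives the operators for $X$, $Y$, $Z$, $XZ$ and $YZ$. The one for $Z$ first appeared in \cite{gauntpn}.

The original proofs use inductions on the number of factors, followed by a conditioning argument for each mixed product. Gaunt, Mijoule and Swan \cite{gms19} gave the simplest derivation that we know. Starting from the operators of the single factors, they use one rule to bring these to a common power of $x$, and a second rule, proved by conditioning, to multiply them.

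We instead check the Stein identity on the functions $x^{\ii t}$, where it is a consequence of $\Gamma(z+1)=z\Gamma(z)$, and show that this is enough. No induction, conditioning or previously known Stein operator is needed. The argument is a multiplicative analogue of the Fourier approach of Arras et al.\ \cite{aaps}, who start from a differential equation for the characteristic function. The opposite passage, from a Stein operator to a recurrence for moments, is standard; see \cite[Section 3.2]{gms20}.

\subsection{Outline of the paper}

Section 2 contains the moment formula and the Stein identities. Section 3, which uses only Lemma \ref{moments} from Section 2, gives the density and the characteristic function. Appendix A treats an endpoint question that arises only for products of betas alone. Appendix B states the definition of the $G$-function and the facts about the gamma function that we use.

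\medskip

\emph{Notation.} We write $(x)_s=\Gamma(x+s)/\Gamma(x)$, and set
\[
d=2m+2n+N,\qquad c=\frac{\lambda^{2n}}{2^{2n+N}\sigma^2}.
\]
Joining lists end to end, we define
\[
\alpha=(a,\;a+1,\;r,\;r+1,\;\underbrace{1,\ldots,1}_{N}),\qquad \beta=(a+b,\;a+b+1).
\]
These lists have $d$ and $2m$ entries respectively, all positive.

\section{Stein operators for products of normal, beta and gamma random variables}

\subsection{Preliminary results}

\begin{lemma}\label{moments}
For $\operatorname{Re}s>-\frac12\min_k\alpha_k$,
\begin{equation}\label{M}
M(s):=\E(cW^2)^s=\frac{\prod_{k=1}^d(\alpha_k/2)_s}{\prod_{l=1}^{2m}(\beta_l/2)_s}.
\end{equation}
\end{lemma}

\begin{proof}
Euler's beta and gamma integrals give
\begin{equation}\label{euler}
\E X_i^{2s}=\frac{(a_i)_{2s}}{(a_i+b_i)_{2s}},\qquad \E Y_j^{2s}=\lambda^{-2s}(r_j)_{2s},\qquad \E|Z_k|^{2s}=(2\sigma_k^2)^s(\tfrac12)_s .
\end{equation}
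Multiply these, and use the duplication formula \eqref{dup} in the form $(x)_{2s}=4^s(\frac x2)_s(\frac{x+1}2)_s$. The exponential factors combine to give $c^{-s}$.
\end{proof}

The next lemma turns a recurrence for moments into a Stein identity.

\begin{lemma}\label{transfer}
Let $V$ be a positive random variable with $\E V^q<\infty$, where $q>0$. Let $P$ and $Q$ be polynomials with $\deg Q\leq\deg P$ such that
\begin{equation}\label{rec}
P(s)\,\E V^s=Q(s)\,\E V^{s+q},\qquad s\in\ii\R .
\end{equation}
Suppose that $g\in C^{\deg P}((0,\infty))$ satisfies $\E|V^kg^{(k)}(V)|<\infty$ for $0\leq k\leq\deg P$ and $\E|V^{q+k}g^{(k)}(V)|<\infty$ for $0\leq k\leq\deg Q$. Then
\[
\E[P(T)g(V)]=\E[V^qQ(T)g(V)].
\]
\end{lemma}

\begin{proof}
Put $U=\log V$ and $\psi(u)=g(\ee^u)$, so that $T$ becomes $D=\mathrm{d}/\mathrm{d}u$. First let $\psi$ have compact support. Since $\E V^q<\infty$, the function
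\[
H(y)=\E\big[(P(D)\psi)(y+U)-V^q(Q(D)\psi)(y+U)\big]
\]
is continuous and integrable. By Fubini's theorem and \eqref{rec}, its Fourier transform is
\[
\int_\R\ee^{-\ii ty}H(y)\dd y=\widehat\psi(t)\big\{P(\ii t)\E V^{\ii t}-Q(\ii t)\E V^{q+\ii t}\big\}=0 .
\]
Hence $H(0)=0$, which is the assertion.

In general, apply this to $\psi_R(u)=\chi(u/R)\psi(u)$, where $R\geq1$ and $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. As $R\to\infty$, $\psi_R^{(k)}\to\psi^{(k)}$ pointwise. Also $|\psi_R^{(k)}(U)|$ is at most a constant, independent of $R$, times $\sum_{j\leq k}|V^jg^{(j)}(V)|$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Stein operators}

The first proposition is Proposition 2.5(iv) of \cite{gaunt}. Parts (ii) and (iii) of that result, and Proposition 2.2 there, are the cases $n=0$, $m=0$ and $m=n=0$.

\begin{proposition}\label{mainstein}
Let $f\in C^d(\R)$ satisfy $\E|W^{j-1}f^{(j)}(W)|<\infty$ for $1\leq j\leq d$ and $\E|W^{j+1}f^{(j)}(W)|<\infty$ for $0\leq j\leq2m$. Then $\E[\A_Wf(W)]=0$.
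\end{proposition}

\begin{proof}
For $x\neq0$ we have $T(x^{\pm1}h)=x^{\pm1}(T\pm1)h$, so \eqref{AW} reads
\[
\A_Wf=\sigma^2x^{-1}B_{\alpha-1}f-\lambda^{2n}xB_{\beta-1}f .
\]
Since $B_{\alpha-1}$ has $T$ as a factor, $\A_Wf(W)$ is a linear combination of the variables assumed to be integrable.

The law of $W$ is symmetric, so the even and odd parts of $f$ also satisfy the hypotheses. The operator $\A_W$ reverses parity, so the even part contributes $0$, and we may take $f$ odd. Then $\A_Wf$ is even, and $\E[\A_Wf(W)]=\E[\A_Wf(V)]$ with $V=|W|$. Writing $f(x)=xg(x)$ for $x>0$, we get
\[
\A_Wf=\sigma^2B_\alpha g-\lambda^{2n}x^2B_\beta g .
\]
On the other hand, comparing \eqref{M} at $s/2$ and at $s/2+1$ gives
\[
\sigma^2\prod_{k=1}^d(s+\alpha_k)\,\E V^s=\lambda^{2n}\prod_{l=1}^{2m}(s+\beta_l)\,\E V^{s+2},\qquad s\in\ii\R .
\]
The result is therefore Lemma \ref{transfer} with $q=2$, once its integrability conditions are checked.

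By the Leibniz rule, $x^kg^{(k)}(x)$ is a linear combination of $x^{j-1}f^{(j)}(x)$, $0\leq j\leq k$. So the only condition not already assumed is $\E|f(V)/V|<\infty$. It holds because $f(0)=0$ implies $|f(x)/x|\leq\max_{[0,1]}|f'|+|xf(x)|$ for $x>0$.
\end{proof}

For products of positive factors no symmetry argument is needed. The two parts of the next result are Propositions 2.5(i) and 2.3 of \cite{gaunt}.

\begin{proposition}\label{positive}
(i) Let $V=XY$. Let $f\in C^{m+n}((0,\infty))$ satisfy $\E|V^kf^{(k)}(V)|<\infty$ for $0\leq k\leq m+n$ and $\E|V^{k+1}f^{(k)}(V)|<\infty$ for $0\leq k\leq m$. Then $\E[\A_{XY}f(V)]=0$.

(ii) Let $q>0$, and let $V$ be a product of $n$ independent generalised gamma variables, with densities proportional to $x^{r_j-1}\ee^{-(\lambda x)^q}$, $x>0$. Let $f\in C^n((0,\infty))$ satisfy $\E|V^qf(V)|<\infty$ and $\E|V^kf^{(k)}(V)|<\infty$ for $0\leq k\leq n$. Then $\E[B_rf(V)-(q\lambda^q)^nV^qf(V)]=0$.
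\end{proposition}

\begin{proof}
In (i), formulas \eqref{euler} give \eqref{rec} with $q=1$,
\[
P(s)=\prod_i(s+a_i)\prod_j(s+r_j)\qquad\text{and}\qquad Q(s)=\lambda^n\prod_i(s+a_i+b_i).
\]
In (ii), $\E V^s=\lambda^{-ns}\prod_j(r_j/q)_{s/q}$, which gives \eqref{rec} with $P(s)=\prod_j(s+r_j)$ and $Q=(q\lambda^q)^n$. Apply Lemma \ref{transfer}.
\end{proof}

\section{Distributional properties of products of beta, gamma and normal random variables}

\subsection{Distributional theory}

The following is Theorem 3.1 of \cite{gaunt}.

\begin{theorem}\label{density}
The random variable $W$ has density
\begin{equation}\label{pdf}
p(x)=K\,G^{2m+2n+N,\,0}_{2m,\,2m+2n+N}\bigg(\frac{\lambda^{2n}x^2}{2^{2n+N}\sigma^2}\;\bigg|\;\begin{matrix}\frac{a+b}2,\ \frac{a+b-1}2\\[3pt] \frac a2,\ \frac{a-1}2,\ \frac r2,\ \frac{r-1}2,\ 0,\ldots,0\end{matrix}\bigg),\qquad x\neq0,
\end{equation}
where $a$, $b$ and $r$ stand for the full lists of parameters, there are $N$ zeros, and
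\[
K=\frac{\lambda^n}{2^{2n+N/2}\pi^{(n+N)/2}\sigma}\prod_{i=1}^m\frac{\Gamma(a_i+b_i)}{2^{b_i}\Gamma(a_i)}\prod_{j=1}^n\frac{2^{r_j}}{\Gamma(r_j)} .
\]
\end{theorem}

Up to order, the upper parameters in \eqref{pdf} are $(\beta-1)/2$ and the lower ones are $(\alpha-1)/2$. The constant is $K=\sqrt c\,C$, where, by \eqref{dup},
\begin{equation}\label{C}
C:=\frac{\prod_l\Gamma(\beta_l/2)}{\prod_k\Gamma(\alpha_k/2)}=\frac1{\pi^{(n+N)/2}}\prod_{i=1}^m\frac{\Gamma(a_i+b_i)}{2^{b_i}\Gamma(a_i)}\prod_{j=1}^n\frac{2^{r_j-1}}{\Gamma(r_j)} .
\end{equation}

\begin{remark}
Lemma \ref{moments} says that $cW^2$ is itself distributed as a product of $d$ independent beta and gamma variables. Each $X_i$ contributes a $\mathrm{Beta}(\frac{a_i}2,\frac{b_i}2)$ and a $\mathrm{Beta}(\frac{a_i+1}2,\frac{b_i}2)$ factor. Each $Y_j$ contributes gamma factors of rate $1$ and shapes $\frac{r_j}2$ and $\frac{r_j+1}2$, and each $Z_k$ contributes one of shape $\frac12$. These splittings are classical and are usually credited to Wilks \cite{wilks}.

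Thus \eqref{pdf} is the beta-gamma density of \cite{springer} after a change of variable, although our proof does not use that result. Counting the factors also explains why $2m+2n+N$ is the order of both the $G$-function and the Stein operator.
\end{remark}

The characteristic function \cite[Corollary 3.3]{gaunt} can also be read off from \eqref{M}.

\begin{corollary}
For real $t\neq0$,
\[
\E\ee^{\ii tW}=\sqrt\pi\,C\,G^{d-1,\,1}_{2m+1,\,d-1}\bigg(\frac{4c}{t^2}\;\bigg|\;\begin{matrix}1,\ \beta_1/2,\ldots,\beta_{2m}/2\\ \alpha_1/2,\ldots,\alpha_{d-1}/2\end{matrix}\bigg).
\]
\end{corollary}

\begin{proof}
Write $W=S\xi$, where $\xi=Z_N/\sigma_N$ is standard normal and independent of $S$. Then $\E\ee^{\ii tW}=\E\ee^{-t^2S^2/2}$ and $\E(2cS^2)^s=M(s)/(\frac12)_s$. For $0<\delta<\frac12\min_k\alpha_k$, formula \eqref{cahen} and Fubini's theorem give
\[
\E\ee^{\ii tW}=\frac1{2\pi\ii}\int_{\operatorname{Re}s=-\delta}\Big(\frac{4c}{t^2}\Big)^{-s}\Gamma(-s)\frac{M(s)}{(\frac12)_s}\dd s .
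\]
Division by $(\frac12)_s$ removes the factor of \eqref{M} belonging to $\alpha_d=1$. Now compare with the definition \eqref{G}.
\end{proof}

\subsection{Proof of Theorem \ref{density}}

The characteristic function of $L=\log(cW^2)$ is $M(\ii t)$. Since $L$ is the sum of $\log(Z_1^2/(2\sigma_1^2))$ and an independent variable, \eqref{dup} gives
\[
|M(\ii t)|\leq|(\tfrac12)_{\ii t}|=(\cosh\pi t)^{-1/2}.
\]
This bound is integrable, so $L$ has density $h(u)=\frac1{2\pi}\int_\R\ee^{-\ii tu}M(\ii t)\dd t$. As $W$ is symmetric, its density is $p(x)=h(\log(cx^2))/|x|$. Putting $s=\frac12+\ii t$ and inserting \eqref{M}, we obtain
\[
p(x)=\frac{\sqrt c\,C}{2\pi\ii}\int_{\operatorname{Re}s=1/2}(cx^2)^{-s}\,\frac{\prod_{k=1}^d\Gamma\big(s+\frac{\alpha_k-1}2\big)}{\prod_{l=1}^{2m}\Gamma\big(s+\frac{\beta_l-1}2\big)}\dd s .
\]
Every $\alpha_k$ is positive, so the poles of the numerator lie to the left of the line of integration. By the definition \eqref{G}, this is \eqref{pdf}. \hfill$\square$

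\begin{remark}
This proof shares the moments \eqref{euler} and the duplication formula with that of \cite{gaunt}. Inverting moments of gamma type is also a standard technique \cite{springer,janson}. The saving is that no candidate has to be found, no integral of a $G$-function has to be evaluated, and one does not need to know in advance that \eqref{pdf} is nonnegative or integrable. Nothing about the $G$-function is used beyond its definition.
\end{remark}

\appendix

\section{Further proofs}

For a product of betas alone, \cite[Proposition 2.4]{gaunt} allows $f$ to be defined only on $(0,1)$. We extend Proposition \ref{positive}(i), with $n=0$ and $m\geq1$, to this case. None of the results above depends on this extension.

Let $f\in C^m((0,1))$ satisfy $\E|X^kf^{(k)}(X)|<\infty$ for $0\leq k\leq m$. On $(0,\log2]$ the density of $-\log X_i$ lies between two positive multiples of $u^{b_i-1}$. By convolution, the density $p_X(y)$ of $X$ lies between two positive multiples of $(1-y)^{b_1+\cdots+b_m-1}$ on $[\frac12,1)$. Hence $\mathbb{P}(X>y)\leq\kappa p_X(y)$ on that interval, for some constant $\kappa$.

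For $0<\varepsilon<\frac14$, take a continuous $\eta:(0,\infty)\to[0,1]$ that equals $1$ on $(0,1-2\varepsilon]$ and $0$ on $[1-\varepsilon,\infty)$. Let $f_\varepsilon\in C^m((0,\infty))$ agree with $f$ on $(0,\frac12]$ and have $m$-th derivative $\eta f^{(m)}$, extended by zero. Proposition \ref{positive}(i) applies to $f_\varepsilon$.

Put $\Delta=|f^{(m)}-f_\varepsilon^{(m)}|=(1-\eta)|f^{(m)}|$. Then $\E\Delta(X)\to0$ as $\varepsilon\to0$, by dominated convergence. For $k<m$ and $\frac12<x<1$, Taylor's formula gives $|f^{(k)}(x)-f_\varepsilon^{(k)}(x)|\leq\int_{1/2}^x\Delta(y)\dd y$. Therefore
\[
\E|f^{(k)}(X)-f_\varepsilon^{(k)}(X)|\leq\int_{1/2}^1\Delta(y)\,\mathbb{P}(X>y)\dd y\leq\kappa\,\E\Delta(X)\to0 .
\]
The coefficients of \eqref{AXY} are bounded on $(0,1)$, so the identity for $f_\varepsilon$ passes to $f$. \hfill$\square$

\section{The Meijer $G$-function and the gamma function}

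As in \cite{gaunt}, the $G$-function is defined for $z>0$ by
\begin{equation}\label{G}
G^{\mu,\nu}_{p,q}\bigg(z\;\bigg|\;\begin{matrix}u_1,\ldots,u_p\\ v_1,\ldots,v_q\end{matrix}\bigg)=\frac1{2\pi\ii}\int z^{-s}\,\frac{\prod_{j\leq\mu}\Gamma(s+v_j)\prod_{j\leq\nu}\Gamma(1-u_j-s)}{\prod_{j>\nu}\Gamma(s+u_j)\prod_{j>\mu}\Gamma(1-v_j-s)}\dd s .
\end{equation}
The path is an upward vertical line. The poles of $\Gamma(s+v_j)$, $j\leq\mu$, lie to its left, and those of $\Gamma(1-u_j-s)$, $j\leq\nu$, lie to its right.

The duplication and reflection formulas \cite[Chapter 5]{olver} give, for $\operatorname{Re}x>0$ and $t\in\R$,
\begin{equation}\label{dup}
\Gamma\big(\tfrac x2\big)\Gamma\big(\tfrac{x+1}2\big)=2^{1-x}\sqrt\pi\,\Gamma(x),\qquad \big|\Gamma(\tfrac12+\ii t)\big|^2=\frac\pi{\cosh\pi t}.
\end{equation}
For the characteristic function we also use the absolutely convergent Cahen--Mellin integral
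\begin{equation}\label{cahen}
\ee^{-y}=\frac1{2\pi\ii}\int_{\operatorname{Re}s=-\delta}\Gamma(-s)\,y^s\dd s,\qquad y>0,\ \delta>0 .
\end{equation}

\end{document}
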